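# Short proofs of the Valtorta–Veronelli Stokes and comparison theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valtorta and Veronelli proved two Stokes-type theorems on non-compact manifolds and a comparison theorem for the vector-valued $p$-Laplacian. We obtain both Stokes theorems from a one-line identity, without constructing a capacitary cut-off function. We obtain the comparison theorem by truncating one coordinate at a time, which replaces several pages of estimates by dominated convergence.

## 1. The theorems

Throughout, $M$ is a connected non-compact Riemannian manifold without boundary, $1<p<\infty$, and $q=p/(p-1)$. Vector fields are locally integrable, and divergences are taken in the weak sense.

When $M$ is complete, let $r$ be the distance from a fixed point, $B_t=\{r<t\}$ and $\partial B_t=\{r=t\}$. Let $A(t)$ be the Hausdorff area of $\partial B_t$, and put $a_p(t)=A(t)^{-1/(p-1)}$. A function $h\ge 0$ satisfies **condition $\mathcal A_{M,p}$** if there are radii $S_j>R_j\to\infty$ with

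$$
\Big(\int_{B_{S_j}\setminus B_{R_j}}h\Big)\Big(\int_{R_j}^{S_j}a_p(t)\,dt\Big)^{-1}\longrightarrow 0. \tag{1}
$$

This is the condition of [VV], where the outer radius is written $R+g(R)$ with an arbitrary $g>0$.

**Theorem A** ([VV, Theorem 6]). *Let $M$ be complete, and let $X$ be a vector field with $\operatorname{div}X\in L^1_{\rm loc}(M)$ and $(\operatorname{div}X)_-\in L^1(M)$. If $|X|^q$ satisfies $\mathcal A_{M,p}$, then $\int_M\operatorname{div}X=0$.*

**Theorem B** ([VV, Theorem 1]). *Let $\rho:M\to[0,\infty)$ be a continuous exhaustion function in $W^{1,p}_{\rm loc}$, and put $C(t)=\{t\le\rho<2t\}$. Let $X\in L^q_{\rm loc}$ satisfy $\operatorname{div}X\in L^1_{\rm loc}(M)$ and $(\operatorname{div}X)_-\in L^1(M)$. If*

$$
\liminf_{t\to\infty}\frac1t\,\|\nabla\rho\|_{L^p(C(t))}\,\|X\|_{L^q(C(t))}=0,
$$

*then $\int_M\operatorname{div}X=0$.*

As in [GT], we call $M$ **$p$-parabolic** if every compact set has zero $p$-capacity. Exhausting $M$ by compact sets then gives compactly supported $\varphi_j\in W^{1,p}(M)$ with

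$$
0\le\varphi_j\le1,\qquad \varphi_j\to1\ \text{pointwise},\qquad \|\nabla\varphi_j\|_p\to0. \tag{2}
$$

The definition by bounded $p$-subsolutions is equivalent [Ho], and [VV] uses the two interchangeably.

For $u:M\to\mathbb R^n$, put $\Delta_pu=\operatorname{div}(|du|^{p-2}du)$, where $|du|$ is the Hilbert–Schmidt norm.

**Theorem C** (containing [VV, Theorem 15]). *Let $u,v\in W^{1,p}_{\rm loc}(M,\mathbb R^n)$ satisfy $\Delta_pu=\Delta_pv$ weakly and $|du|,|dv|\in L^p(M)$. Put $Z=|du|^{p-2}du-|dv|^{p-2}dv$. Suppose that either*

1. *$M$ is complete and $|Z|^q$ satisfies $\mathcal A_{M,p}$, or*
2. *$M$ is $p$-parabolic.*

*Then $u-v$ is constant.*

Since $|Z|^q\le 2^{q-1}(|du|^p+|dv|^p)$, case 1 applies whenever $|du|^p$ and $|dv|^p$ satisfy (1) along the same annuli. This is the hypothesis used in the proof in [VV]. Section 5 shows that the statement is false if the annuli are allowed to differ.

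## 2. Previous proofs and what is new

On a complete manifold, Gaffney [Ga] proved $\int_M\operatorname{div}X=0$ when $X$ and $\operatorname{div}X$ are integrable. Yau [Y] and Karp [K] relaxed the integrability of $X$. The $L^q$ version on $p$-parabolic manifolds is the Kelvin–Nevanlinna–Royden criterion of Lyons–Sullivan [LS] and Gol'dshtein–Troyanov [GT]. Holopainen, Pigola and Veronelli [HPV] proved the parabolic case of Theorem C for smooth maps. See [Va] and [PS] for later accounts of the subject.

The simplest proofs of the full theorems that I know are those of [VV]. The contribution of this note is to simplify them as follows.

**Theorems A and B.** The proof of Theorem A in [VV] constructs the energy-minimizing radial cut-off on each annulus and computes its $p$-energy. It then extracts a monotone sequence of cut-offs, passes to the limit in a one-sided inequality, and repeats the argument for $-X$. Theorem B uses a second family of cut-offs. Here both theorems follow from identity (3) below. There is no extremal function to find, no energy to compute, no subsequence, and no second pass.

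**Theorem C.** The proof in [VV] composes $u-v$ with the radial function $\sqrt{\lambda+|y|^2}$. Radial functions are also used in [HPV], and in [Ve] for curved targets. They produce an error term of indefinite sign. The proof then uses Lindqvist's inequality, splits $M$ according to the size of $|u-v|$, estimates three integrals, and takes two successive limits. Here there is no error term, and neither Lindqvist's inequality nor the Kelvin–Nevanlinna–Royden criterion is used. The statement also improves slightly: the maps need not be continuous, the growth condition concerns only $Z$, and case 2 does not require completeness.

The tools are classical. Applying Hölder's inequality on individual spheres is the length–area method, used for Liouville theorems by Rigoli and Setti [RS]. Slicing by level sets appears in Yau's Stokes lemma [Y]. The divergence formula on almost every ball is well known (see [PPS, Appendix B] for $C^1$ fields), and we prove it along the way. Truncation is the standard device for approximating finite-energy functions on parabolic manifolds (cf. [T]), and [HPV] uses it in the scalar case.

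We need only basic integration theory, the chain rule for Sobolev truncations, and the coarea formula

$$
\int_{B_S\setminus B_R}h=\int_R^S\Big(\int_{\partial B_t}h\Big)dt .
$$

As usual, when $\operatorname{div}X\in L^1_{\rm loc}$, mollification extends the identity $\int\varphi\operatorname{div}X=-\int\langle X,\nabla\varphi\rangle$ to compactly supported Lipschitz $\varphi$. If also $X\in L^q_{\rm loc}$, it extends to bounded compactly supported $\varphi\in W^{1,p}$.

## 3. Proofs of the Stokes theorems

For Theorem A take $\rho=r$. In both theorems, put

$$
F(t)=\int_{\{\rho<t\}}\operatorname{div}X .
$$

Since $(\operatorname{div}X)_-$ is integrable, $F(t)\to I:=\int_M\operatorname{div}X\in(-\infty,+\infty]$ as $t\to\infty$. Fubini's theorem and the definition of weak divergence give

$$
\int_0^tF(s)\,ds=\int_M(t-\rho)_+\operatorname{div}X=\int_{\{\rho<t\}}\langle X,\nabla\rho\rangle. \tag{3}
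$$

**Proof of Theorem A.** Differentiating (3) with the coarea formula gives $F(t)=\int_{\partial B_t}\langle X,\nabla r\rangle$ for almost every $t$. Suppose $I\neq0$. Then $|F(t)|\ge c>0$ for all large $t$, and Hölder's inequality on $\partial B_t$ yields

$$
c\le A(t)^{1/p}\Big(\int_{\partial B_t}|X|^q\Big)^{1/q},
\qquad\text{that is,}\qquad
c^q\,a_p(t)\le\int_{\partial B_t}|X|^q,
$$

for almost every large $t$. Integrating over $(R_j,S_j)$ shows that the quotient in (1), with $h=|X|^q$, is eventually at least $c^q$. This is a contradiction. ∎

**Proof of Theorem B.** By (3) and Hölder's inequality,

$$
\Big|\frac1t\int_t^{2t}F(s)\,ds\Big|
=\frac1t\Big|\int_{C(t)}\langle X,\nabla\rho\rangle\Big|
\le\frac1t\,\|\nabla\rho\|_{L^p(C(t))}\|X\|_{L^q(C(t))}.
$$

The left side tends to $|I|$, and the right side has lower limit $0$. ∎

## 4. Proof of the comparison theorem

Put $w=u-v$ and $Z^i=|du|^{p-2}\nabla u^i-|dv|^{p-2}\nabla v^i$ for $1\le i\le n$. By hypothesis,

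$$
\nabla w^i\in L^p,\qquad Z^i\in L^q,\qquad \operatorname{div}Z^i=0 .
$$

Fix $i$ and $k>0$. Let $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $X=T_k(w^i)Z^i$, so that $|X|\le k|Z|$. Testing $\operatorname{div}Z^i=0$ with $\varphi\,T_k(w^i)$, for $\varphi\in C_c^\infty(M)$, gives

$$
\operatorname{div}X=\mathbf 1_{\{|w^i|<k\}}\langle Z^i,\nabla w^i\rangle\in L^1(M).
$$

This function has integral zero. In case 1 that is Theorem A. In case 2 it follows from (2) and dominated convergence, because

$$
\Big|\int_M\varphi_j\operatorname{div}X\Big|\le\|X\|_q\|\nabla\varphi_j\|_p\to0 .
$$

Let $k\to\infty$. Dominated convergence gives $\int_M\langle Z^i,\nabla w^i\rangle=0$. Summing over $i$,

$$
\int_M\big\langle |du|^{p-2}du-|dv|^{p-2}dv,\ du-dv\big\rangle=0 .
$$

The map $\xi\mapsto|\xi|^{p-2}\xi$ is the gradient of the strictly convex function $|\xi|^p/p$. So the integrand is positive wherever $du\ne dv$, and zero elsewhere. Hence $du=dv$ almost everywhere, and $u-v$ is constant because $M$ is connected. ∎

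The individual terms $\langle Z^i,\nabla w^i\rangle$ need not have a sign. They are integrable, so positivity is needed only after the truncation has been removed. This is why no error estimates arise.

## 5. Remarks on the statements

The proofs are now complete. These remarks record their exact scope.

**5.1. Distributional inequalities.** Proposition 7 of [VV] is a variant of Theorem A. It assumes only that $\operatorname{div}X\ge h$ as distributions, with $h\in L^1_{\rm loc}$ and $h_-\in L^1$, and concludes that $\int_Mh\le0$.

The same proof covers it. The positive distribution $\operatorname{div}X-h$ is a Radon measure $\nu\ge0$. Identity (3) holds with $F(t)=\int_{B_t}h+\nu(B_t)$, since the mollifications of $(t-r)_+$ converge uniformly. The proof of Theorem A then gives $\int_Mh+\nu(M)=0$.

**5.2. Completeness in Theorem A.** Completeness is stated in the abstract of [VV] but is not repeated in its Theorem 6. It cannot be omitted. On $\mathbb R^2\setminus\{0\}$, take $X=\eta(|x|)\,x/|x|^2$, where $\eta$ is smooth, equals $1$ near $0$, and vanishes near $\infty$. Then $X$ vanishes on all distant annuli, while $\operatorname{div}X=\eta'(|x|)/|x|$ has integral $-2\pi$.

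**5.3. Common annuli in Theorem C.** It is not enough that $|du|^p$ and $|dv|^p$ satisfy (1) along different sequences.

Let $M=\mathbb R\times S^1$ carry the complete metric $ds^2+\cosh^2\!s\,d\theta^2$. Take the base point on $\{s=0\}$, so that $|s|\le r\le|s|+\pi$. Choose a smooth, even, $20$-periodic function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $[-3,3]$ and $\chi=1$ on $[7,13]$. Define $C^1$ functions of $s$ by

$$
u'=\Big(\frac{\chi}{\cosh s}\Big)^{1/(p-1)},\qquad
v'=-\Big(\frac{1-\chi}{\cosh s}\Big)^{1/(p-1)} .
$$

Then $Z=(\cosh s)^{-1}\partial_s$ is divergence free, so $\Delta_pu=\Delta_pv$. Both $p$-energies are at most $2\pi\int_{\mathbb R}(\cosh s)^{1-q}ds<\infty$.

On $B_{R+1}\setminus B_R$ we have $du=0$ when $R=20j+1$, and $dv=0$ when $R=20j+11$. Thus each energy density separately satisfies $\mathcal A_{M,p}$. Nevertheless $(u-v)'>0$ everywhere.

**5.4. The weight $a_p$.** Remark 16 of the arXiv version of [VV] asserts, without proof, that $a_p(t)$ may be replaced by $(t/\operatorname{vol}B_t)^{1/(p-1)}$ in the applications. As stated, that variant is false.

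In the preceding example take $\chi\equiv1$ and $v=0$. The energy of $u$ on $B_{R+1}\setminus B_R$ is $O(e^{-R/(p-1)})$, and $\operatorname{vol}B_t\le4\pi\sinh t$. The modified quotient is therefore $O(R^{-1/(p-1)})$ and tends to $0$. Yet $u$ is a non-constant $p$-harmonic function of finite energy.
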